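\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The enclosure method over a finite time interval via a trace inequality.
A short proof for dissipative and transparent obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata showed that one wave, recorded for a finite time either on a surface
around an obstacle or on the support of its initial data, determines the distance
from that support to the obstacle. The obstacle may have a \emph{dissipative
boundary} or a \emph{finite refractive index}. We prove his four formulae and the
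accompanying sign criteria, under the original hypotheses, by one short argument.
The main step is to apply a \emph{trace inequality with leading constant one} to the
incident field inside the obstacle. This replaces the asymptotic analysis of
sign-changing integrals near the points of first reflection, and it allows the two
kinds of obstacles to be treated together.

\noindent
AMS: 35R30
\end{abstract}

\section{Introduction}

In \cite{II} Ikehata proved four theorems which extract the distance to an unknown
obstacle from a single wave observed over a finite time interval. In each of them an
\emph{indicator function} of a large parameter $\tau$ is computed from the data.
Its exponential rate of decay gives the distance, and its sign tells on which side
of $1$ a coefficient of the obstacle lies.

These theorems belong to the \emph{enclosure method}, which began with elliptic
problems \cite{I99}, was carried over to evolution equations in one space dimension
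in \cite{I07}, and reached waves in three dimensions in \cite{I}. The arguments of
\cite{II} were later streamlined and developed in \cite{Isurvey, Irough, Icoef};
see \cite{KK} for media containing obstacles of several types.

The purpose of this paper is to give a simpler proof of all four theorems. We state
them with the numbers they have in \cite{II}. No result on the enclosure method is
used in the proof.

Throughout, functions are real valued, $0<T<\infty$, and $D\subset\R^3$ is a nonempty
bounded open set with smooth boundary. We fix an open ball $B$ with
$\overline B\cap\overline D=\emptyset$ and put $d=\dist(D,B)$. The initial data
$f\in L^2(\R^3)$ satisfy:

(I1) $f$ vanishes a.e.\ outside $B$;

(I2) either $f$ or $-f$ has a positive essential infimum on $B$.

\noindent
For $\tau>0$ the \emph{incident field} is the solution $v\in H^1(\R^3)$ of
$(\Delta-\tau^2)v+f=0$, that is,
\begin{equation}\label{v}
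v(x)=\frac1{4\pi}\int_B\frac{e^{-\tau|x-y|}}{|x-y|}f(y)\,dy.
\end{equation}
For each of the waves $u$ considered below we set
\[
w(x)=\int_0^Te^{-\tau t}u(x,t)\,dt
\]
and define two indicator functions:
\[
I_{\partial\Omega}(\tau)=\int_{\partial\Omega}
\left(\frac{\partial v}{\partial\nu}w-\frac{\partial w}{\partial\nu}v\right)dS,
\qquad
I_B(\tau)=\int_Bf(w-v)\,dx.
\]
In the first one $\Omega$ is a bounded domain with smooth boundary and connected
exterior such that $\overline D\subset\Omega$ and
$\overline B\cap\overline\Omega=\emptyset$. The second one uses only
\emph{back-scattering data}. The unit normal $\nu$ points out of $\Omega$ on
$\partial\Omega$ and out of $D$ on $\partial D$.

\subsection{Dissipative obstacles}

Suppose that $\R^3\setminus\overline D$ is connected, and let
$\gamma,\beta\in L^\infty(\partial D)$ with $\gamma\ge0$. No sign is imposed on
$\beta$. Let $u$ be the weak solution of
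\begin{equation}\label{diss}
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }(\R^3\setminus\overline D)\times\,]0,T[,\\
\partial u/\partial\nu-\gamma\,\partial_tu-\beta u=0&\text{on }\partial D\times\,]0,T[,\\
u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f&\text{in }\R^3\setminus\overline D.
\end{cases}
\end{equation}
We assume that, for some constant $C'>0$, one of the following holds:

(A1) $\gamma\le1-C'$ a.e.\ on $\partial D$;

(A2) $\gamma\ge1+C'$ a.e.\ on $\partial D$.

\begin{theorem}[\cite{II}]\label{t1}
Let $u$ solve \eqref{diss} and let
\begin{equation}\label{T1}
T>2d-\dist(\Omega,B).
\end{equation}
For all sufficiently large $\tau$, the number $I_{\partial\Omega}(\tau)$ is positive
under {\rm(A1)} and negative under {\rm(A2)}. Under either condition,
\begin{equation}\label{lim1}
\lim_{\tau\to\infty}\frac1{2\tau}\log|I_{\partial\Omega}(\tau)|=-d.
\end{equation}
\end{theorem}

\begin{theorem}[\cite{II}]\label{t2}
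Let $u$ solve \eqref{diss} and let
\begin{equation}\label{T2}
T>2d.
\end{equation}
For all sufficiently large $\tau$, the number $I_B(\tau)$ is positive under
{\rm(A1)} and negative under {\rm(A2)}. Under either condition,
\begin{equation}\label{lim2}
\lim_{\tau\to\infty}\frac1{2\tau}\log|I_B(\tau)|=-d.
\end{equation}
\end{theorem}

The proof in \cite{II} has two stages. First, energy identities bound the indicator
function, up to small errors, from below and (when $\gamma$ has a positive lower
bound) from above by
\begin{equation}\label{old}
\int_{\partial D}\left(\frac{\partial v}{\partial\nu}-(\tau\gamma+\beta)v\right)v\,dS
\quad\text{and}\quad
\int_{\partial D}\left(\frac1{\tau\gamma+\beta}\frac{\partial v}{\partial\nu}-v\right)
\frac{\partial v}{\partial\nu}\,dS,
\end{equation}
respectively. A concise formulation is in \cite[(1.8), (1.9), (2.3)]{Icoef}.
We keep this idea of Ikehata.

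The second stage is to find the sign and size of \eqref{old}, whose integrands in
general change sign. In \cite{II} both are expanded as integrals over
$\partial D\times B\times B$ and localized near the pairs of nearest points of $D$
and $B$, with the help of four auxiliary claims adapted from work on the heat
equation. For $f=\chi_B$ a mean value theorem removes the integrations over $B$, as
in \cite{Icoef}, but the localization on $\partial D$ remains. The finer results of
\cite{Icoef} and \cite{KK} give the leading term of $I_B$. They use Laplace's method
and approximate reflected solutions, and they assume a $C^2$ coefficient $\gamma$
and nondegenerate nearest points.

We replace the second stage by Lemma \ref{lp}, which comes from the divergence
theorem and the inequality $2ab\le a^2+b^2$. After that, the only integral whose size
is needed has a \emph{positive} integrand, and only its exponential rate matters.

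\subsection{Transparent obstacles}

Let $\alpha\in L^\infty(\R^3)$ have a positive essential infimum and equal $1$ a.e.\
outside $D$. Let $u$ be the weak solution of
\begin{equation}\label{transp}
\begin{cases}
\alpha\,\partial_t^2u-\Delta u=0&\text{in }\R^3\times\,]0,T[,\\
u(\cdot,0)=0,\quad\partial_tu(\cdot,0)=f&\text{in }\R^3.
\end{cases}
\end{equation}
We assume that, for some constant $C'>0$, one of the following holds:

(B1) $\alpha\le1-C'$ a.e.\ in $D$;

(B2) $\alpha\ge1+C'$ a.e.\ in $D$.

\begin{theorem}[\cite{II}]\label{t3}
Let $u$ solve \eqref{transp} and let $T$ satisfy \eqref{T1}. For all sufficiently
large $\tau$, the number $I_{\partial\Omega}(\tau)$ is positive under {\rm(B1)} and
negative under {\rm(B2)}. Under either condition, \eqref{lim1} holds.
\end{theorem}

\begin{theorem}[\cite{II}]\label{t4}
Let $u$ solve \eqref{transp} and let $T$ satisfy \eqref{T2}. For all sufficiently
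large $\tau$, the number $I_B(\tau)$ is positive under {\rm(B1)} and negative under
{\rm(B2)}. Under either condition, \eqref{lim2} holds.
\end{theorem}

In \cite{II} these two theorems have a proof of their own, based on two further
identities and a lower bound for $\int_Dv^2dx$ taken from \cite{I}. A more direct
proof of Theorem \ref{t4} is given in \cite{Irough}. For a transparent obstacle our
estimates are essentially those of \cite[Proposition 3.1]{Irough}. The gain is that,
once Lemma \ref{lp} is available, the same lines also prove Theorems \ref{t1} and
\ref{t2}.

\subsection{Construction of the paper}

Section 2 proves the four theorems simultaneously. Subsection 2.1 contains the trace
inequality and the facts about $v$. In Subsections 2.2 and 2.3 we write down the
equation for $w$ and reduce both indicator functions to one expression. Its absolute
value is estimated in Subsection 2.4, and its sign is found in Subsections 2.5 and
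2.6. Section 3 comments on the scope of the argument.

\section{Proof of Theorems 1.1--1.4}

Neither indicator function changes when $f$ is replaced by $-f$, so we assume
$f\ge0$. Then $v>0$. The letters $c,C$ denote positive constants independent of
$\tau$ and of test functions. The parameter $\tau$ is always sufficiently large, and
$O(\cdot)$, $o(\cdot)$ refer to $\tau\to\infty$.

We put $\alpha=1$ for problem \eqref{diss} and $\gamma=\beta=0$ for problem
\eqref{transp}. The following table defines the region $U$ occupied by the wave, a
set $\Sigma$ with a measure $\mu$, and two functions $\kappa$, $p$ on $\Sigma$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
&U&\Sigma&d\mu&\kappa&p\\ \hline
\text{problem \eqref{diss}}&\R^3\setminus\overline D&\partial D&\tau\,dS&\gamma&
\tau^{-1}(\partial v/\partial\nu-\beta v)\\
\text{problem \eqref{transp}}&\R^3&D&\tau^2dx&\alpha&v
\end{array}
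\]
Thus (A1) and (B1) say that $\kappa\le1-C'$, while (A2) and (B2) say that
$\kappa\ge1+C'$. We write $I$ for $I_{\partial\Omega}(\tau)$ when \eqref{T1} is
assumed, and for $I_B(\tau)$ when \eqref{T2} is assumed. We shall compare $I$ with
\[
N=N(\tau)=\int_\Sigma v^2\,d\mu.
\]

\subsection{A trace inequality and the incident field}

The first lemma is classical. Its proof is the usual one by a vector field (compare
\cite[Theorem 1.5.1.10]{G}), and the leading constant $1$ is familiar from the Robin
eigenvalue problem with a large parameter \cite{LOS, LZ}.

\begin{lemma}\label{ltr}
There is a constant $K$ such that, for $G=D$ and for $G=\R^3\setminus\overline D$,
\[
\tau\int_{\partial D}\phi^2\,dS\le\left(1+\frac K\tau\right)
\int_G(|\nabla\phi|^2+\tau^2\phi^2)\,dx,\qquad\phi\in H^1(G).
\]
\end{lemma}

\begin{proof}
Take $X\in C_0^\infty(\R^3;\R^3)$ with $|X|\le1$ and $X=\nu$ on $\partial D$, for
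example the gradient of the signed distance to $\partial D$ times a cutoff function.
With $K=\max|\dv X|$, the divergence theorem gives
\[
\tau\int_{\partial D}\phi^2\,dS=\tau\left|\int_G\dv(\phi^2X)\,dx\right|
\le\int_G(2\tau|\phi||\nabla\phi|+K\tau\phi^2)\,dx.
\]
Now use $2\tau|\phi||\nabla\phi|\le|\nabla\phi|^2+\tau^2\phi^2$.
\end{proof}

A trace inequality with an unspecified constant is used in \cite[(2.26)]{II} for
$w-v$ outside $D$. The step which we have not seen in earlier work on this problem is
to keep the constant and apply the inequality to $v$ \emph{inside} $D$.

\begin{lemma}\label{lp}
We have
\[
|p|\le\left(1+\frac C\tau\right)v\quad\text{a.e.\ on }\Sigma,
\qquad
\int_\Sigma pv\,d\mu\ge\left(1-\frac C\tau\right)N.
\]
\end{lemma}

\begin{proof}
For problem \eqref{transp} we have $p=v$, so consider \eqref{diss}. The gradient of
the kernel in \eqref{v} has length $\tau+|x-y|^{-1}$ times the kernel. Since $f\ge0$,
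it follows that $|\nabla v|\le(\tau+d^{-1})v$ on $\overline D$. This gives the first
inequality. Next, $v$ is smooth and satisfies $\Delta v=\tau^2v$ near $\overline D$.
Green's formula and Lemma \ref{ltr} with $G=D$ yield
\[
\int_\Sigma pv\,d\mu
=\int_D(|\nabla v|^2+\tau^2v^2)\,dx-\int_{\partial D}\beta v^2\,dS
\ge\frac N{1+K/\tau}-\frac{\|\beta\|_{L^\infty}}\tau N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lN}
We have $\lim_{\tau\to\infty}(2\tau)^{-1}\log N=-d$. In particular,
\begin{equation}\label{small}
\tau e^{-\tau s}=o(N)\quad\text{for every }s>2d.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{v}, $v\le Ce^{-\tau d}$ on $\overline D$, so $N\le C\tau^2e^{-2\tau d}$.
Choose $x_0\in\partial D$ and $y_0\in\overline B$ with $|x_0-y_0|=d$, and fix
$\delta>0$. If $x\in\Sigma$ and $|x-x_0|<\delta$, then
\begin{equation}\label{vlow}
v(x)\ge\frac{e^{-\tau(d+2\delta)}}{4\pi(d+2\delta)}\int_{|y-y_0|<\delta}f(y)\,dy.
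\end{equation}
The last integral is positive. These points $x$ form a set of positive area if
$\Sigma=\partial D$, and of positive volume if $\Sigma=D$. Hence
$N\ge c_\delta e^{-2\tau(d+2\delta)}$ for $\tau\ge1$, with $c_\delta>0$. As $\delta$
is arbitrary, the lemma follows.
\end{proof}

\subsection{The weak solution and the equations for $w$ and $v$}

We use only the following properties of the weak solution:
\[
u\in C([0,T];H^1(U))\cap C^1([0,T];L^2(U)),\qquad u(0)=0,\qquad u'(0)=f,
\]
and, for every $\phi\in H^1(U)$, in the sense of distributions on $]0,T[$,
\begin{equation}\label{weak}
\frac d{dt}\left(\int_U\alpha u'\phi\,dx+\int_{\partial D}\gamma u\phi\,dS\right)
+\int_U\nabla u\cdot\nabla\phi\,dx+\int_{\partial D}\beta u\phi\,dS=0.
\end{equation}
This is the usual finite energy formulation. It includes the solutions of \cite{II},
which are required to satisfy $u,u'\in L^2(0,T;H^1(U))$ and
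$(\alpha u')'\in L^2(0,T;H^1(U)')$ and therefore have the stated continuity in time
\cite[Chapter XVIII]{DL}.

Put $F=\alpha(u'(T)+\tau u(T))$ and $g=p-\kappa v$. For $\psi,\phi\in H^1(U)$ define
\begin{align*}
a(\psi,\phi)&=\int_U(\nabla\psi\cdot\nabla\phi+\tau^2\alpha\psi\phi)\,dx
+\int_{\partial D}(\tau\gamma+\beta)\psi\phi\,dS,\\
\ell(\phi)&=\int_\Sigma g\phi\,d\mu,\\
r(\phi)&=e^{-\tau T}\left(\int_UF\phi\,dx+\int_{\partial D}\gamma u(T)\phi\,dS\right).
\end{align*}
Then, for all $\phi\in H^1(U)$,
\begin{equation}\label{eqs}
a(w,\phi)=\int_Bf\phi\,dx-r(\phi),\qquad a(v,\phi)=\int_Bf\phi\,dx-\ell(\phi).
\end{equation}
For the first equation, multiply \eqref{weak} by $e^{-\tau t}$, integrate by parts in
$t$, and note that $\alpha f=f$. For the second, multiply $(\tau^2-\Delta)v=f$ by
$\phi$ and integrate by parts over $U$. In problem \eqref{diss} the outward normal of
$U$ is $-\nu$.

Let $\|\phi\|^2=\int_U(|\nabla\phi|^2+\tau^2\phi^2)\,dx$. We have
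\begin{equation}\label{mu}
\int_\Sigma\phi^2\,d\mu\le2\|\phi\|^2,
\end{equation}
by Lemma \ref{ltr} for problem \eqref{diss} and trivially for \eqref{transp}. It
follows that
\begin{equation}\label{coer}
a(\phi,\phi)\ge c\|\phi\|^2,\qquad a(\phi,\phi)\ge\int_\Sigma\kappa\phi^2\,d\mu.
\end{equation}
Indeed, for \eqref{transp} this is clear from the definition of $a$. For
\eqref{diss}, the term containing $\beta$ has absolute value at most
$2\tau^{-1}\|\beta\|_{L^\infty}\|\phi\|^2$, so that
$a(\phi,\phi)\ge\frac12\|\phi\|^2+\int_\Sigma\kappa\phi^2d\mu$, where $\kappa\ge0$.

Finally, $|g|\le Cv$ by Lemma \ref{lp}, and $\|F\|_{L^2(U)}\le C\tau$. The
Cauchy--Schwarz inequality and \eqref{mu} give
\begin{equation}\label{bounds}
|\ell(v)|\le CN,\qquad|\ell(\phi)|\le CN^{1/2}\|\phi\|,\qquad
|r(\phi)|\le Ce^{-\tau T}\|\phi\|.
\end{equation}

\subsection{One expression for both indicator functions}

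\begin{proposition}\label{prop}
We have $I=\ell(w)+o(N)$.
\end{proposition}

\begin{proof}
Take $\phi=v$ in the first equation of \eqref{eqs} and $\phi=w$ in the second. Since
$a$ is symmetric,
\begin{equation}\label{IB}
I_B=\ell(w)-r(v).
\end{equation}
The identity $\int_{\R^3}(|\nabla v|^2+\tau^2v^2)\,dx=\int_Bfv\,dx$ implies
$\|v\|\le\tau^{-1}\|f\|_{L^2}$. Thus $r(v)=O(e^{-\tau T})$, which is $o(N)$ under
\eqref{T2} by \eqref{small}.

We turn to $I_{\partial\Omega}$. By \eqref{eqs}, in $\R^3\setminus\overline D$ we have
\[
\Delta w=\tau^2w-f+e^{-\tau T}F,\qquad\Delta v=\tau^2v-f.
\]
Multiply $w$ and $v$ by a smooth function which is $0$ near $\overline D$ and $1$ near
$\R^3\setminus\Omega$. The products and their Laplacians are in $L^2(\R^3)$, so the
products are in $H^2(\R^3)$. Hence Green's formula applies outside $\Omega$:
\[
I_{\partial\Omega}=\int_{\R^3\setminus\overline\Omega}(v\Delta w-w\Delta v)\,dx
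=I_B+e^{-\tau T}\int_{\R^3\setminus\overline\Omega}Fv\,dx.
\]
Together with \eqref{IB}, which holds for every $T$, this gives
\[
I_{\partial\Omega}=\ell(w)-e^{-\tau T}
\left(\int_{U\cap\Omega}Fv\,dx+\int_{\partial D}\gamma u(T)v\,dS\right).
\]
By \eqref{v}, $v\le Ce^{-\tau\dist(\Omega,B)}$ on the bounded set $\Omega$, which
contains $\partial D$. So the last term is $O(\tau e^{-\tau(T+\dist(\Omega,B))})$.
This is $o(N)$ under \eqref{T1} by \eqref{small}.
\end{proof}

\subsection{An upper bound for $|I|$}

Let $R=w-v$ in $U$. Subtracting the equations \eqref{eqs} with $\phi=R$, we get
\[
a(R,R)=\ell(R)-r(R).
\]
Since $\dist(\Omega,B)\le d$, each of \eqref{T1} and \eqref{T2} implies $T>d$. Hence
$e^{-\tau T}=o(N^{1/2})$ by \eqref{small}. Now \eqref{coer} and \eqref{bounds} give
first $\|R\|\le CN^{1/2}$, and then $\ell(R)=O(N)$ and $r(R)=o(N)$. In view of
Proposition \ref{prop} we have shown that
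\begin{equation}\label{main}
I=\ell(v)+\ell(R)+o(N),\qquad\ell(R)=a(R,R)+o(N),
\end{equation}
and that
\begin{equation}\label{upper}
|I|\le CN.
\end{equation}

\subsection{Cases (A1) and (B1). A lower bound for $I$}

Let $\kappa\le1-C'$. Since $a(R,R)\ge0$, \eqref{main} and Lemma \ref{lp} give
\begin{equation}\label{pos}
I\ge\ell(v)+o(N)=\int_\Sigma(pv-\kappa v^2)\,d\mu+o(N)\ge C'N+o(N).
\end{equation}

\subsection{Cases (A2) and (B2). An upper bound for $I$}

Let $\kappa\ge1+C'$. By \eqref{main}, $I=\ell(v)+2\ell(R)-a(R,R)+o(N)$, and by
\eqref{coer},
\[
2\ell(R)-a(R,R)\le\int_\Sigma(2gR-\kappa R^2)\,d\mu\le\int_\Sigma\frac{g^2}\kappa\,d\mu.
\]
Since $gv+g^2/\kappa=p^2/\kappa-pv$, the two inequalities of Lemma \ref{lp} give
\begin{equation}\label{neg}
I\le\int_\Sigma\left(\frac{p^2}\kappa-pv\right)d\mu+o(N)\le-\frac{C'}{1+C'}N+o(N).
\end{equation}

By \eqref{pos} and \eqref{neg}, $I$ has the asserted sign for all large $\tau$.
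Together with \eqref{upper} they show that $cN\le|I|\le CN$ in every case, so
\eqref{lim1} and \eqref{lim2} follow from Lemma \ref{lN}. This proves Theorems
\ref{t1}--\ref{t4}.\qed

\section{Remarks}

\subsection{What the proof uses}

\noindent$\bullet$ Neither the shape of $B$ nor the uniform lower bound in (I2) was
needed. The proof applies to any nonzero $f\in L^2(\R^3)$ of one sign whose support
is compact and disjoint from $\overline D$ (from $\overline\Omega$ in Theorems
\ref{t1} and \ref{t3}). One only has to read $\supp f$ for $B$.

\medskip
\noindent$\bullet$ As an intermediate step, \cite{II} proves lower bounds of the form
$|I|\ge c\tau^{-m}e^{-2\tau d}$. We did not need such a bound, but one follows by
taking $\delta=1/\tau$ in \eqref{vlow}. By (I2) the integral there is at least
$c\tau^{-3}$, and the points $x$ concerned form a set of $\mu$-measure at least
$c\tau^{-1}$. Thus $|I|\ge c\tau^{-7}e^{-2\tau d}$.

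\medskip
\noindent$\bullet$ The threshold $1$ in (A1) and (A2) appears here as the leading
constant of Lemma \ref{ltr}. In one space dimension, with $D=\,]b,\infty[$ and $f$
supported to the left of $b$, the field $v$ is a multiple of $e^{-\tau x}$ on $D$. The
trace inequality then holds with $K=0$ and is an equality for $v$. This agrees with
the observation in \cite[Section 4]{II} that such an obstacle is invisible when
$\gamma=1$ and $\beta=0$.

\subsection{Further problems}

\noindent$\bullet$ When $\gamma\equiv1$ the main terms in \eqref{pos} and \eqref{neg}
vanish, and the argument gives no sign. The next term in the proof of Lemma \ref{ltr}
contains $\dv X$, and so the mean curvature of $\partial D$. Can a two-term version
of Lemma \ref{lp} decide this case?

\medskip
\noindent$\bullet$ If $\gamma-1$ has different signs at different nearest points,
their contributions may cancel. This situation is treated in \cite{KK} for
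nondegenerate nearest points. It is natural to ask how much of that analysis can be
carried out, without nondegeneracy, by comparing $I$ with weighted versions of $N$.

\end{document}
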